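\documentclass[11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\plog}{\operatorname{plog}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\CPP}{\textsc{Co-Path Packing}}
\newcommand{\CPCP}{\textsc{Co-Path/Cycle Packing}}
\newcommand{\BDD}{\textsc{$d$-Bounded-Degree Vertex Deletion}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\problem}[3]{\par\noindent\rule{\linewidth}{0.2mm}\\ #1\\
\textbf{Instance:} #2\\ \textbf{Question:} #3\\ \rule{\linewidth}{0.2mm}\par}

\title{Co-Path/Cycle Packing and Co-Path Packing\\ Almost as Fast as Sparse 3-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
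\CPCP{} asks for at most $k$ vertices whose deletion leaves only paths and cycles, and \CPP{} asks for at most $k$ vertices whose deletion leaves only paths. Liu and Xiao solved them in $O^*(2.8192^k)$ deterministic time and $O^*(2.9241^k)$ randomized time, respectively. The recent subexponential algorithms for 3-SAT made both problems subexponential in $k$. The best bound for \CPP{} so far, due to Tsur, has exponent $O(k(\log\log k)^{3/2}/(\log k)^{1/4})$. We solve both problems deterministically in time
\[
O^*\bigl(2^{O(k\log\log k/\sqrt{\log k})}\bigr),
\]
which more than squares the saving in the exponent. The same bound holds for \BDD{} for every fixed $d$. On graphs of bounded degree we remove the factor $\log\log k$, and an exponent $o(k/\sqrt{\log k})$ would improve the best known bound for sparse 3-SAT. The proofs do not assume the correctness of the recent 3-SAT preprints.
\end{abstract}

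\section{Introduction}

A vertex cover is a set of vertices whose deletion leaves maximum degree $0$. Allowing maximum degree $d$ instead gives a family of problems, one for each integer $d\ge0$.

\problem{\BDD}{A graph $G$ and an integer $k$.}{Can we delete at most $k$ vertices so that no remaining vertex has degree above $d$?}

The case $d=2$, which arises in computational biology~\cite{chen}, has its own name.

\problem{\CPCP}{A graph $G$ and an integer $k$.}{Can we delete at most $k$ vertices so that every remaining component is a path or a cycle?}

Our main subject is the variant that also forbids cycles. Its solutions can no longer be checked locally.

\problem{\CPP}{A graph $G$ and an integer $k$.}{Can we delete at most $k$ vertices so that every remaining component is a path?}

\head{Related Work.}
Chen et al.~\cite{chen} solved both problems in $O^*(3.24^k)$ time. Improvements by Feng et al.~\cite{feng}, Xiao~\cite{xiao16} and Tsur~\cite{tsur22} brought the base down to $3$. Liu and Xiao~\cite{lx} went below $3$ by combining branching with dynamic programming on path decompositions.

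In October 2026, preprints of OpenAI~\cite{openai} and Claude (Anthropic)~\cite{claude} refuted the Exponential Time Hypothesis. The reported running times for 3-SAT are $2^{O(n\log\log n/\sqrt{\log n})}$ for $n$ variables and $2^{O(m/\sqrt{\log m})}$ for $m$ clauses; see~\cite{maj,kundu}. From these results, Kundu et al.~\cite{kundu} derived $O^*(2^{o(k)})$-time algorithms for vertex deletion to any class with finitely many forbidden induced subgraphs. This covers \CPCP{} but not \CPP.

For \CPP, Tsur~\cite[Theorem~4 and its proof]{tsur26} branches until the maximum degree is at most $D$ and shrinks the graph to $N=O(Dk)$ vertices. He then calls an algorithm of Wu and Wang~\cite{ww} with running time $2^{O(N(\log\log N)^2/\sqrt{\log N})}$, which rests on a tensor contraction bound from~\cite{openai}. Balancing the two phases loses a square root in the saving. Table~\ref{tab} lists the bounds.

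\begin{table}[t]
\centering\small
\caption{Running times up to polynomial factors. A dagger marks a randomized algorithm.}\label{tab}
\smallskip
\begin{tabular}{c|l|c|c}
\hline
Year & Reference & \textsc{Co-Path/Cycle} & \textsc{Co-Path}\\ \hline
2010 & Chen et al.~\cite{chen} & $3.24^k$ & $3.24^k$\\
2015 & Feng et al.~\cite{feng} & $3^k$ $\dagger$ & $3^k$ $\dagger$\\
2016 & Xiao~\cite{xiao16} & $3.07^k$ & --\\
2022 & Tsur~\cite{tsur22} & $3^k$ & $3^k$\\
2024 & Liu and Xiao~\cite{lx} & $2.8192^k$ & $2.9241^k$ $\dagger$\\
2026 & Kundu et al.~\cite{kundu} & $2^{o(k)}$ & --\\
2026 & Tsur~\cite{tsur26} & -- & $2^{O(k(\log\log k)^{3/2}/(\log k)^{1/4})}$\\
2026 & This paper & $2^{O(k\log\log k/\sqrt{\log k})}$ & $2^{O(k\log\log k/\sqrt{\log k})}$\\ \hline
\end{tabular}
\end{table}

\head{Our Contributions.}
Our main result is a deterministic algorithm for \CPP{} with running time $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ (Theorem~\ref{thm:cpp}). Its exponent is smaller than Tsur's by a factor of order $(\log k)^{1/4}\sqrt{\log\log k}$. On the way we prove the same bound for \BDD{} with fixed $d$, and hence for \CPCP{} (Theorem~\ref{thm:bdd}). Those problems have linear vertex kernels~\cite{chen,xiao17}, so a comparable bound for them can be expected from the new SAT algorithms as well. We know of no such kernel for \CPP, and we do not use one.

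We follow Tsur's plan of branching down to small degree and then contracting a tensor network. The difference is that our second phase depends only logarithmically on the degree bound. Two new ingredients make this possible. First, although $\Theta(k\log k)$ vertices may remain candidates for deletion, we describe a solution with $O(k)$ bits. The status of a vertex outside a small core is decoded as a parity of nearby core vertices, and a hash function certifies that few vertices are deleted. Second, we test acyclicity with a determinant that is indexed by the core alone and has only $O(k)$ bits. Together these let us work with $O(k)$ equations, modulo $2^{O(k)}$.

The other tools are borrowed. Replacing many constraints by a few parities goes back to Razborov and Smolensky~\cite{raz,smo}, and the $2$-adic truncation is in the spirit of Ax~\cite{ax}. Similar devices may well underlie the bounds of~\cite{openai,claude,ww}. Perfect hashing is used as in color coding~\cite{ayz}, and determinants were used for connectivity constraints by Bodlaender et al.~\cite{bckn}.

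The natural target is the exponent $O(k/\sqrt{\log k})$, because anything smaller would improve the bound for sparse 3-SAT (Proposition~\ref{prop:sat}). We reach this target on graphs of bounded degree (Theorem~\ref{thm:bounded}). On general graphs we miss it by the factor $\log\log k$.

\head{Reading Guide.}
Section~\ref{sec:pre} fixes notation and states the contraction theorem. Section~\ref{sec:cpcp} develops the counting tools and solves \CPCP. Section~\ref{sec:cpp} adds the acyclicity test, solves \CPP, and treats bounded degree. Section~\ref{sec:con} concludes. The theorem marked $\clubsuit$ is proved in the appendix.

\section{Preliminaries}\label{sec:pre}

Graphs are finite and simple unless called multigraphs. We write $N_G(v)$ and $N_G[v]$ for the open and closed neighborhoods of $v$. A set $S\subseteq V(G)$ is a \emph{$d$-set} if $G-S$ has maximum degree at most $d$. As in~\cite{lx}, it is a \emph{cPP-set} if all components of $G-S$ are paths. A \emph{star} is a subgraph, not necessarily induced, isomorphic to $K_{1,d+1}$. Thus the $d$-sets are the sets that meet every star.

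Logarithms are binary, and $[\mathcal P]$ is $1$ if the statement $\mathcal P$ holds and $0$ otherwise. The notation $O^*$ hides factors polynomial in the input size. The letter $k$ always denotes the budget of the \emph{input} instance. We assume that $k$ exceeds a large constant, since otherwise exhaustive search takes polynomial time. Put
\[
\tau=\frac{k\log\log k}{\sqrt{\log k}},
\]
and let $\plog$ stand for any quantity bounded by $(\log k)^{O(1)}$. Hidden constants may depend on $d$, and those in the conclusion of a lemma may depend on those in its hypothesis. We often use the bound $\sum_{i\le s}\binom Mi\le(eM/s)^s$ for $1\le s\le M$.

\head{Tensor networks.}
A \emph{network} is a loopless multigraph whose vertices are called \emph{nodes} and whose edges are called \emph{bonds}. A bond $e$ has a \emph{dimension} $q_e\ge1$ and can take $q_e$ values. Each node has a table with one rational entry for every choice of values of its bonds. The \emph{weight} of an assignment of values to all bonds is the product of the entries that it selects. The \emph{value} of the network is the sum of all weights. To \emph{contract} a set of nodes is to replace it by a single node, summing over the bonds inside the set. This preserves the value.

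A \emph{wire} is a bond with values $0$ and $1$. A network is \emph{Boolean} if all its bonds are wires. The \emph{arity} of a node is its number of bonds.

\begin{theorem}[$\clubsuit$]\label{thm:net}
The value of a Boolean network with integer entries, at most $m$ wires and arities at most $m^{3/4}$ can be computed deterministically in $O^*(2^{O(m/\sqrt{\log m})})$ time.
\end{theorem}

Contraction bounds of this kind are due to~\cite[Theorem~D.1]{openai} and~\cite{claude}, and we claim no novelty for Theorem~\ref{thm:net}. We know those two preprints only through accounts such as~\cite{kundu,maj,tsur26}, so we give a full proof of the form we need.

\section{A Parameterized Algorithm for \CPCP}\label{sec:cpcp}

Section~\ref{sec:sys} shows how to count the solutions of $k\plog$ short equations over a search space of size $2^{O(k)}$. Section~\ref{sec:alg} reduces \BDD{} to this task.

\subsection{Polynomial Systems with Few Configurations}\label{sec:sys}

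We first extend Theorem~\ref{thm:net} to networks with many wires, few of which carry the value $1$.

\begin{lemma}\label{lem:sparse}
Consider a Boolean network with at most $k\plog$ nodes and wires, arities at most $k^{2/3}\plog$, and integer entries of $k^{O(1)}$ bits. For $s=O(k)$, the total weight of the assignments with at most $s$ ones can be computed in $2^{O(\tau)}$ time.
\end{lemma}

\begin{proof}
Distribute the nodes greedily among $g=\lceil k^{1/3}\rceil$ groups, each of total arity at most $k^{2/3}\plog$. For $p\le q$, let $e_{pq}$ be the number of wires whose ends lie in groups $p$ and $q$. Enumerate the numbers $s_{pq}\le e_{pq}$ of ones on these wires, subject to $\sum s_{pq}\le s$. There are $2^{O(k^{2/3}\log k)}$ choices.

Fix one choice. Contract each group $p$, summing only over the internal assignments with $s_{pp}$ ones. For $p<q$, number the $\binom{e_{pq}}{s_{pq}}$ admissible assignments of the wires between $p$ and $q$. Replace these wires by $\lceil\log\binom{e_{pq}}{s_{pq}}\rceil\le e_{pq}$ new wires that spell this number, and give unused numbers the entry $0$. This takes $2^{k^{2/3}\plog}$ time.

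The product of the binomial coefficients is at most the number of assignments with at most $s$ ones, which is $2^{O(k\log\log k)}$. So the new network has $O(k\log\log k)$ wires, and its arities are at most $k^{2/3}\plog$. Evaluate it by Theorem~\ref{thm:net} with $m=\Theta(k\log\log k)$, and add the results over all choices.
\end{proof}

\begin{definition}
A \emph{cell system} consists of $O(k)$ \emph{cells}, each with an explicit list of at most $2^{\plog}$ \emph{states}. A \emph{configuration} chooses one state for each cell, and $\Omega$ is the set of configurations. A \emph{feature} is a $0/1$-valued function of the state of one cell. A \emph{monomial} is a product of $O(1)$ features, possibly of none.

A \emph{short polynomial} is a sum over $\mathbb F_2$ of $\plog$ monomials. A \emph{short equation} sets such a polynomial equal to $0$ or to $1$. A \emph{term} is a monomial times an integer of absolute value $O(1)$. A \emph{short matrix} is a square matrix of order $O(k)$ whose entries are sums over $\mathbb Z$ of terms, with $\plog$ terms in each row and in each column.
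\end{definition}

\begin{lemma}\label{lem:few}
Given a cell system, a set $\mathcal E$ of $O(k)$ short equations, a short matrix $C$ and an integer $b=O(k)$, we can compute
\[
Z=\sum_{\omega\in\Omega}[\omega\text{ satisfies }\mathcal E]\,\det C(\omega)
\]
modulo $2^b$ in $2^{O(\tau)}$ time. If $\mathcal E$ and $C$ contain only $O(k)$ monomials in total, the time is $2^{O(k/\sqrt{\log k})}$.
\end{lemma}

\begin{proof}
Write the equations as $P_1=\dots=P_h=0$, and add $h$ cells with states $t_1,\dots,t_h\in\{0,1\}$. Let $\mathcal M$ list the monomials of $\sum_it_iP_i$ with multiplicity. Since $(-1)^\mu=1-2\mu$ for $\mu\in\{0,1\}$, we have
\begin{equation}\label{eq:2adic}
2^hZ=\sum_{\omega,t}\det C(\omega)\prod_{\mu\in\mathcal M}(1-2\mu(\omega,t)).
\end{equation}
We build a Boolean network with this value. Divide the index set of $C$ into $g=\lceil k^{1/3}\rceil$ consecutive intervals of length $O(k^{2/3})$. The nodes are as follows.

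\begin{itemize}
\item Each $\mu\in\mathcal M$ and each term of $C$ has a \emph{switch}. For each feature in its monomial, the switch has a wire to the node of the corresponding cell. The switch of a term also has a wire to the row node of its row and a wire to the column node of its column. The entry is $1$ if all wires are $0$. If all wires are $1$, the switch is \emph{on}, and the entry is $-2$ for $\mu\in\mathcal M$ and the coefficient for a term. All other entries are $0$.

\item Each cell has a node. Its entry is the number of states that satisfy every feature whose wire carries $1$.

\item Each interval has a \emph{row node} and a \emph{column node}. Their entries are $0$ unless exactly one term is on in each row, respectively column, of the interval. The terms that are on then define a permutation $\pi$. A row node contributes $-1$ for each inversion of $\pi$ with both rows in its interval. A column node contributes $-1$ for each inversion with both columns in its interval and with rows in different intervals.

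\item Let $n_{pq}$ count the rows $i$ in interval $p$ with $\pi(i)$ in interval $q$. Row node $p$ has $g$ further wires to a \emph{control node}, and forces them to carry the values $n_{pq}\bmod 2$. The entry of the control node is $(-1)^{\nu}$, where $\nu=\sum_{p<p',\,q>q'}n_{pq}n_{p'q'}$ counts the remaining inversions.
\end{itemize}

Expand the product and the determinant in \eqref{eq:2adic}. Each summand corresponds to one setting of the switches, and its sum over $(\omega,t)$ factors over the cells. So the value of the network is $2^hZ$.

There are $k\plog$ wires, and only cell nodes can have arity above $k^{2/3}\plog$. Replace each cell node with more than $\sqrt k$ wires by a chain of nodes, each taking $\sqrt k$ of the wires, up to rounding and a remainder. Consecutive nodes of a chain share $\plog$ wires that spell a state. Each node checks that it sees a single legal state and that this state satisfies its selected features. This preserves the value and adds only $\sqrt k\plog$ wires overall.

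Consider an assignment of nonzero weight in which $f$ switches of $\mathcal M$ are on. Its weight is divisible by $2^f$. It has $O(f+k)$ ones, because only one term per row is on. Hence there is an $s=O(k)$ such that every assignment with more than $s$ ones has weight divisible by $2^{h+b}$. Lemma~\ref{lem:sparse} now gives $2^hZ$ modulo $2^{h+b}$, and thus $Z$ modulo $2^b$.

If there are only $O(k)$ monomials, the network has $O(k)$ wires, and we apply Theorem~\ref{thm:net} directly.
\end{proof}

When $|\Omega|\le2^{O(k)}$, Lemma~\ref{lem:few} with the matrix $C=(1)$ counts the solutions of $\mathcal E$ exactly. We use this to reduce the number of equations deterministically.

\begin{lemma}\label{lem:checks}
Suppose that $|\Omega|\le2^{O(k)}$, and let $y_1,\dots,y_M$ be short polynomials with $M\le k\plog$. In $2^{O(\tau)}$ time we can compute $2^{O(\tau)}$ sets $\mathcal E_I$, each of $O(k)$ short equations, and signs $\varepsilon_I$ such that for all $\omega\in\Omega$,
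\begin{equation}\label{eq:ie}
[y_1(\omega)=\dots=y_M(\omega)=0]=\sum_I\varepsilon_I\,[\omega\text{ satisfies }\mathcal E_I].
\end{equation}
\end{lemma}

\begin{proof}
Let $w=\lceil k/\log k\rceil$. By adding zero polynomials we may assume $M\ge w$. Let $\ell=\lceil M/w\rceil\le\plog$. The set $\{1,\dots,M\}$ has $2^{O(k\log\log k/\log k)}$ subsets of size at most $w$. Let $\nu(\omega)$ be the number of indices $e$ with $y_e(\omega)=1$.

A \emph{check} is a sum of at most $\ell$ of the $y_e$, so it is a short polynomial. For a list $\mathcal P$ of checks, let $\Omega_{\mathcal P}$ be the set of their common zeros, and put
\[
\Phi(\mathcal P)=\sum_{\omega\in\Omega_{\mathcal P}}\binom{\nu(\omega)}w
=\sum_{|I|=w}\bigl|\{\omega\in\Omega_{\mathcal P}:y_e(\omega)=1\text{ for all }e\in I\}\bigr|.
\]
We have $\Phi(\emptyset)\le2^{O(k)}$. As long as $|\mathcal P|=O(k)$, the second expression and Lemma~\ref{lem:few} give $\Phi(\mathcal P)$ in $2^{O(\tau)}$ time.

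Draw $\ell$ indices independently and uniformly, keep each with probability $1/2$, and add the corresponding polynomials. If $\nu(\omega)\ge w$, then with probability at least $1-(1-w/M)^\ell\ge1/2$ some drawn polynomial is $1$ at $\omega$. The sum is therefore $1$ at $\omega$ with probability at least $1/4$. Consequently, appending a suitable check to $\mathcal P$ multiplies $\Phi$ by at most $3/4$. We find one by trying all checks, of which there are at most $(M+1)^\ell=2^{\plog}$. After $O(k)$ rounds the integer $\Phi(\mathcal P)$ is $0$, which means that $\nu(\omega)<w$ for all $\omega\in\Omega_{\mathcal P}$.

For $|I|<w$, let $\mathcal E_I$ say that all checks in $\mathcal P$ vanish and that $y_e=1$ for all $e\in I$. Let $\varepsilon_I=(-1)^{|I|}$. Outside $\Omega_{\mathcal P}$, both sides of \eqref{eq:ie} are $0$. On $\Omega_{\mathcal P}$, the right side is the alternating sum over all subsets of a set of size $\nu(\omega)$, which equals $[\nu(\omega)=0]$.
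\end{proof}

\subsection{A Branch-and-Encode Algorithm}\label{sec:alg}

Fix $d\ge0$ and let $\Delta=\lceil\log k\rceil$. We denote the current budget by $k'\le k$. The algorithm accepts if any of its branches accepts.

\head{Step 1} (Vertices of large degree).
While some vertex $v$ has degree above $\Delta$, choose a set $A$ of $\Delta$ neighbors of $v$ and branch. Either delete $v$, or choose $d$ vertices of $A$ and delete the other $\Delta-d$. Decrease $k'$ by the number of deleted vertices, and discard branches with $k'<0$.

This is a variant of rule (B1) of~\cite{lx}, stopped at a threshold as in~\cite{tsur26}. It is correct because a surviving vertex has at most $d$ surviving neighbors. A branch consists of at most $k$ choices, of which at most $k/(\Delta-d)$ are of the second kind. So the search tree has at most
\[
(k+1)\sum_{i\le k/(\Delta-d)}\binom ki\Delta^{di}=2^{O(k\log\Delta/\Delta)}\le2^{O(\tau)}
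\]
nodes. From now on $G$ has maximum degree at most $\Delta$.

\head{Step 2} (The core).
Compute a maximal family of vertex-disjoint stars, and reject if it has more than $k'$ members. Otherwise let the \emph{core} $X$ be the set of their vertices.

Below we use only that $|X|=O(k)$ and that $F=G-X$ has maximum degree at most $d$. For $v\in V(F)$, let $T_v$ be the set of core vertices that have a neighbor in $N_F[v]$. Then $|T_v|\le(d+1)\Delta$. For $K\subseteq X$ define
\[
R(K)=\{v\in V(F):T_v\cap K\ne\emptyset\},
\]
and let $Y=R(X)$. Then $|Y|\le(d+1)\Delta|X|$. Call a set $S\subseteq V(G)$ \emph{anchored} if $S\setminus X\subseteq R(X\setminus S)$. Put $\rho=(d+1)(k+d|X|)=O(k)$.

\begin{lemma}\label{lem:anchor}
Let $S$ be a $d$-set with $|S|\le k$, and let $K=X\setminus S$. Then $|R(K)|\le\rho$. If $v\in S\setminus X$ is not in $R(K)$, then $S\setminus\{v\}$ is also a $d$-set. In particular, every inclusion-minimal $d$-set of size at most $k$ is anchored.
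\end{lemma}

\begin{proof}
Among the vertices of $F$ with a neighbor in $K$, at most $k$ lie in $S$ and at most $d|K|$ lie outside $S$. The set $R(K)$ is their closed neighborhood in $F$, which gives the bound.

If $v\notin R(K)$, then no vertex of $N_F[v]$ has a neighbor in $K$. After $v$ is restored, the surviving vertices of $N_F[v]$ have all their surviving neighbors in $F$, and so have degree at most $d$. No other degree changes.
\end{proof}

\head{Step 3} (Blocks and profiles).
Partition $X$ into $O(k/\Delta)$ \emph{core blocks} of size at most $\Delta$. Partition $Y$ into $O(k/\Delta)$ \emph{outer blocks} of size $O(\Delta^2)$. A \emph{profile} gives every block $B$ an integer $s_B$ with $0\le s_B\le|B|$, and every outer block also an integer $r_B$ with $s_B\le r_B\le|B|$, such that $\sum s_B\le k'$ and $\sum r_B\le\rho$. Branch over all profiles.

There are $2^{O(k\log\Delta/\Delta)}$ profiles. The intended values are $s_B=|S\cap B|$ and $r_B=|R(X\setminus S)\cap B|$. Call an outer block \emph{active} if $s_B\ge1$.

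Listing $S\cap Y$ could take $\Theta(k\log\Delta)$ bits, which is too many for Lemma~\ref{lem:checks}. We therefore describe this set relative to the surviving part of the core. A \emph{code} for an active block $B$ consists of a coloring $\chi:B\to\{1,\dots,s_B\}$ and a set $J_v\subseteq T_v$ for each $v\in B$. A \emph{request} is a pair $(K,D)$ with
\[
K\subseteq\bigcup_{v\in B}T_v,\qquad|R(K)\cap B|=r_B,\qquad D\subseteq R(K)\cap B,\qquad|D|=s_B.
\]
A code \emph{serves} the request if $D=\{v\in B:|J_v\cap K|\text{ is odd}\}$ and $\chi$ is injective on $D$.

\begin{lemma}\label{lem:codes}
For each active block $B$, we can compute in $2^{\plog}$ time a list of $O(\Delta^3\,6^{r_B})$ distinct codes such that every request is served by one of them.
\end{lemma}

\begin{proof}
There are $2^{O(\Delta^3)}$ codes and $2^{O(\Delta^3)}$ requests. Fix a request and choose a code uniformly at random. For $v\notin R(K)$ the number $|J_v\cap K|$ is $0$. For the $r_B$ other vertices of $B$, the parities are independent fair bits. So the code serves the request with probability
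\[
2^{-r_B}\,s_B!/s_B^{s_B}\ge2^{-r_B}e^{-s_B}\ge6^{-r_B}.
\]
Hence some code serves at least a $6^{-r_B}$ fraction of any given set of requests. Choosing such codes greedily exhausts the requests in $O(\Delta^3\,6^{r_B})$ rounds.
\end{proof}

\head{Step 4} (Encoding).
Build the following cell system. A core block $B$ is a cell whose states are its $s_B$-element subsets. For $u\in B$, the feature $x_u$ says that $u$ is \emph{not} in the chosen subset. An active block is a cell whose states are the codes from Lemma~\ref{lem:codes}; if its list is empty, reject the profile. Define polynomials over $\mathbb F_2$ by
\[
z_v=\begin{cases}
1+x_v&\text{if }v\in X,\\
\sum_{u\in T_v}[u\in J_v]\,x_u&\text{if $v$ lies in an active block},\\
0&\text{otherwise},
\end{cases}
\]
and let $S(\omega)=\{v:z_v(\omega)=1\}$. Call $\omega$ \emph{valid} if
\begin{align}
\prod_{v\in V(H)}(1+z_v)&=0&&\text{for every star $H$ of $G$},\label{eq:star}\\
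[\chi(v)=\chi(v')]\,z_vz_{v'}&=0&&\text{for all distinct $v,v'$ in a common active block}.\label{eq:hash}
\end{align}

Every star meets $X$, so there are at most $|X|(\Delta+1)\Delta^{d+1}$ stars. Thus \eqref{eq:star} and \eqref{eq:hash} are $k\plog$ short equations. Moreover,
\[
|\Omega|\le2^{|X|}\cdot6^{\rho}\cdot\Delta^{O(k/\Delta)}=2^{O(k)}.
\]

\begin{lemma}\label{lem:enc}
\emph{(i)} If $\omega$ is valid, then $S(\omega)$ is a $d$-set with $|S(\omega)\cap B|\le s_B$ for every block $B$, and $|S(\omega)|\le k'$.

\emph{(ii)} For every anchored $d$-set $S$ with $|S|\le k'$, there are a profile and a valid $\omega$ such that $S(\omega)=S$ and $|S\cap B|=s_B$ for every block $B$.
\end{lemma}

\begin{proof}
(i) By \eqref{eq:star}, the set $S(\omega)$ meets every star. By \eqref{eq:hash}, it contains at most one vertex of each color in an active block. It contains exactly $s_B$ vertices of each core block $B$, and no vertex outside the core and the active blocks.

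(ii) Let $K=X\setminus S$. By Lemma~\ref{lem:anchor} and since $S$ is anchored, the intended values form a profile. Give each core block $B$ the state $S\cap B$. Give each active block $B$ a code that serves the request $(K\cap\bigcup_{v\in B}T_v,\ S\cap B)$. Since $S\subseteq X\cup Y$, we get $S(\omega)=S$. Then \eqref{eq:star} holds because $S$ is a $d$-set, and \eqref{eq:hash} holds because the colorings are injective on the sets $S\cap B$.
\end{proof}

\head{Step 5} (Counting).
Apply Lemma~\ref{lem:checks} to \eqref{eq:star} and \eqref{eq:hash}, and count the solutions of each $\mathcal E_I$ by Lemma~\ref{lem:few}. The signed sum of these counts is the number of valid configurations. Accept if it is positive.

Lemmas~\ref{lem:anchor} and~\ref{lem:enc} show that the algorithm is correct. There are $2^{O(\tau)}$ branches, and each takes $O^*(2^{O(\tau)})$ time. This proves the following theorem.

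\begin{theorem}\label{thm:bdd}
For every fixed $d\ge0$, \BDD{} can be solved deterministically in $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ time. In particular, this holds for \CPCP.
\end{theorem}

\section{A Parameterized Algorithm for \CPP}\label{sec:cpp}

In this section $d=2$. We give each valid configuration a nonnegative weight that vanishes if a cycle survives. Lemma~\ref{lem:few} provides only $O(k)$ bits of the sum, so the weights must be at most $2^{O(k)}$. Section~\ref{sec:det} constructs such weights, Section~\ref{sec:whole} assembles the algorithm, and Section~\ref{sec:bounded} treats bounded degree.

\subsection{Detecting Cycles with a Small Determinant}\label{sec:det}

Suppose that all components of $F=G-X$ are paths. A \emph{port} is a vertex of $F$ with a neighbor in $X$. Let $S\subseteq V(G)$, and put $x_u=[u\notin S]$ for $u\in X$. For ports $v,v'$ on the same path of $F$, possibly equal, let $f_{vv'}=1$ if the subpath from $v$ to $v'$, including its ends, avoids $S$. Otherwise let $f_{vv'}=0$. Define a matrix $C$ indexed by $X$:
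\begin{equation}\label{eq:C}
C_{uu'}=[u=u'](1+3x_u)-2[uu'\in E(G)]\,x_u-\sum_{(v,v')}x_uf_{vv'}.
\end{equation}
The sum runs over the pairs of ports $v\in N_G(u)$ and $v'\in N_G(u')$ that lie on a common path of $F$.

\begin{lemma}\label{lem:det}
If $S$ is a $2$-set, then $0\le\det C\le4^{|X|}$, and $\det C>0$ if and only if $S$ is a cPP-set.
\end{lemma}

\begin{proof}
Let $K=X\setminus S$. The rows indexed by $X\cap S$ agree with those of the identity matrix, so $\det C=\det C[K]$, where $C[K]$ is the principal submatrix on $K$.

Obtain a multigraph $H$ from $G-S$ by contracting each component of $F-S$ to a single vertex. These components are induced paths. So $H$ is loopless and has maximum degree at most $2$. It has a cycle, possibly of length two, exactly when $G-S$ has a cycle. Let $A$ be its adjacency matrix. The quadratic form of $2I-A$ is
\[
\sum_{pq\in E(H)}(\xi_p-\xi_q)^2+\sum_{p\in V(H)}(2-\deg_H p)\,\xi_p^2.
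\]
Thus $2I-A$ is positive semidefinite, and it is singular exactly when some component of $H$ is a cycle.

The contracted vertices are pairwise nonadjacent, so their principal submatrix in $2I-A$ is $2I$. For a component $P$ of $F-S$, let $a_P\in\mathbb Z^K$ record the number of edges from each vertex of $K$ to $P$. The Schur complement on $K$ is
\[
2I-A[K]-\tfrac12\sum_Pa_Pa_P^{\mathsf T}=\tfrac12\,C[K].
\]
Hence $C[K]$ is positive semidefinite, and it is singular exactly when $G-S$ has a cycle. Its diagonal entries are at most $4$, so Hadamard's inequality gives the upper bound.
\end{proof}

\subsection{The Whole Algorithm}\label{sec:whole}

Steps 1 and 4 are unchanged. Step 1 remains correct because every cPP-set is a $2$-set. The other steps are replaced as follows.

\head{Step *2} (The core).
Perform Step 2. The components of $G-X$ are now paths and cycles. Reject if more than $k'$ of them are cycles, and otherwise move one vertex of each cycle into $X$. Next, walk along each path of $G-X$ and mark every $\Delta$-th port. Move all marked ports into $X$. Accept if $X$ is empty. Define $F$, $T_v$, $R$, $Y$ and $\rho$ from the final $X$.

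There were at most $\Delta|X|$ ports, so the last move at most doubles $|X|$. Thus $|X|=O(k)$. Each path of $F$ contains at most $\Delta-1$ old ports, and only its two ends can be new ports. So it has at most $\Delta+1$ ports and at most $3(\Delta+1)$ vertices of $Y$.

\begin{lemma}\label{lem:anchor2}
If $G$ has a cPP-set of size at most $k'$, then it has an anchored one of size at most $k'$.
\end{lemma}

\begin{proof}
Among the cPP-sets of size at most $k'$, choose $S$ with $|S\setminus X|$ minimum. Suppose that $v\in S\setminus X$ is not in $R(X\setminus S)$. By Lemma~\ref{lem:anchor}, $S\setminus\{v\}$ is a $2$-set. Every cycle that survives its deletion passes through $v$, so there is at most one. If there is one, it contains a core vertex, since $F$ is a forest, and we delete that vertex in place of $v$. In both cases we get a cPP-set of size at most $k'$ with fewer vertices outside $X$, a contradiction.
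\end{proof}

\head{Step *3} (Blocks and profiles).
Perform Step 3, keeping the vertices of $Y$ on each path of $F$ in one outer block. To do so, add the paths one at a time and close a block once it has at least $\Delta^2$ vertices.

The entries $f_{vv'}$ require the deleted vertices of an outer block explicitly, whereas a code gives them only implicitly. We add this information after Lemma~\ref{lem:checks} has been applied, when the size of the search space no longer matters.

\head{Step *5} (Weighted counting).
Apply Lemma~\ref{lem:checks} to \eqref{eq:star} and \eqref{eq:hash}, obtaining the sets $\mathcal E_I$ and signs $\varepsilon_I$. Then extend the state of each active block $B$ by an arbitrary $s_B$-element set $D_B\subseteq B$. Fix an order of $B$, and let $\mathcal D$ consist of the equations
\begin{equation}\label{eq:explicit}
\sum_{v\in B}[v\text{ is the $i$-th element of }D_B]\,z_v=1\qquad(B\text{ active},\ 1\le i\le s_B).
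\end{equation}
Define $C$ by \eqref{eq:C}, using the features $x_u$ and computing $f_{vv'}$ from the union of the sets $D_B$. Choose $b=O(k)$ with $2^b>|\Omega|\,4^{|X|}$, where $\Omega$ is the set of configurations before the extension. By Lemma~\ref{lem:few}, compute
\[
Z=\sum_I\varepsilon_I\sum_{\widehat\omega}[\widehat\omega\text{ satisfies }\mathcal E_I\cup\mathcal D]\,\det C(\widehat\omega)
\]
modulo $2^b$, where $\widehat\omega$ ranges over the extended configurations. Accept if the residue is nonzero.

\begin{theorem}\label{thm:cpp}
\CPP{} can be solved deterministically in $O^*(2^{O(k\log\log k/\sqrt{\log k})})$ time.
\end{theorem}

\begin{proof}
We first check that Lemma~\ref{lem:few} applies. The extended cells have $2^{\plog}$ states, and $\mathcal D$ consists of at most $k$ short equations. By Step *3, each $f_{vv'}$ is a feature of one cell or the constant $1$. Each row and each column of $C$ has $O(\Delta^3)$ terms, so $C$ is short. The total time is therefore $O^*(2^{O(\tau)})$.

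By \eqref{eq:ie}, $Z$ is the sum of $\det C$ over those extensions of valid configurations that satisfy $\mathcal D$. Let $\omega$ be valid. The equations \eqref{eq:explicit} say that $D_B\subseteq S(\omega)$. By Lemma~\ref{lem:enc}(i), we have $|S(\omega)\cap B|\le s_B=|D_B|$. So $\omega$ has such an extension exactly when $|S(\omega)\cap B|=s_B$ for all active $B$. The extension is then unique, with $D_B=S(\omega)\cap B$, and $C$ is the matrix of Lemma~\ref{lem:det} for the $2$-set $S(\omega)$.

It follows that $0\le Z\le|\Omega|\,4^{|X|}<2^b$, so the residue equals $Z$. If $Z>0$, then some $S(\omega)$ is a cPP-set of size at most $k'$. Conversely, if such a set exists, then Lemmas~\ref{lem:anchor2}, \ref{lem:enc}(ii) and~\ref{lem:det} give a profile with $Z>0$.
\end{proof}

\subsection{Graphs of Bounded Degree and Sparse 3-SAT}\label{sec:bounded}

\begin{theorem}\label{thm:bounded}
On graphs of maximum degree at most a constant, \CPCP{} and \CPP{} can be solved deterministically in $O^*(2^{O(k/\sqrt{\log k})})$ time.
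\end{theorem}

\begin{proof}
Let $\Delta\ge3$ be a constant bound on the degree. Skip Step 1, and perform Step 2 or Step *2 with this $\Delta$. By Lemmas~\ref{lem:anchor} and~\ref{lem:anchor2}, it suffices to look for a solution inside $X\cup Y$, which now has $O(k)$ vertices.

Partition $X\cup Y$ into $O(k/\log k)$ blocks of size $O(\log k)$. For \CPP, keep the vertices of $Y$ on each path together. Branch over the numbers $s_B$ of deleted vertices in the blocks, with $\sum s_B\le k$. This gives $2^{O(k\log\log k/\log k)}$ branches. Each block becomes a cell whose states are its $s_B$-element subsets, so $|\Omega|\le2^{O(k)}$.

There are $O(k)$ stars, and each gives an equation with one monomial, saying that not all of its vertices survive. Use the matrix $(1)$ for \CPCP{} and the matrix \eqref{eq:C} for \CPP. The latter has $O(k)$ terms. The sum $Z$ of Lemma~\ref{lem:few} is a nonnegative integer of $O(k)$ bits, and it is positive exactly when the branch contains a solution. The second part of that lemma computes it within the stated time.
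\end{proof}

The standard reduction through \textsc{Vertex Cover} shows what a further improvement would imply.

\begin{proposition}\label{prop:sat}
Let $g$ be nondecreasing. If \CPCP{} or \CPP{} can be solved in $O^*(2^{g(k)})$ time on graphs of maximum degree $6$, then 3-SAT with $m$ clauses can be solved in $O^*(2^{g(O(m))})$ time.
\end{proposition}

\begin{proof}
Replace the occurrences of each variable by distinct copies tied together by a cycle of implications. The new formula has $O(m)$ clauses, and each variable occurs at most three times. Let $G$ have one vertex per occurrence, with two occurrences adjacent if they share a clause or are complementary. Then $G$ has maximum degree at most $4$. The formula is satisfiable exactly when $G$ has a vertex cover of size $k$, where $k=O(m)$ is the number of occurrences minus the number of clauses.

Attach two new leaves to every vertex of $G$ to obtain $G'$. A vertex cover of $G$ is a cPP-set of $G'$. Conversely, take a $2$-set of $G'$ and replace each new leaf in it by its neighbor. The result is a vertex cover of $G$, since an end of an uncovered edge would have had three surviving neighbors.
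\end{proof}

\section{Conclusion}\label{sec:con}

We solved \CPCP{} and \CPP{} deterministically with exponent $O(k\log\log k/\sqrt{\log k})$, and with exponent $O(k/\sqrt{\log k})$ on graphs of bounded degree. By Proposition~\ref{prop:sat}, an exponent $o(k/\sqrt{\log k})$ would solve 3-SAT in $2^{o(m/\sqrt{\log m})}$ time, which to our knowledge is open.

We were not able to remove the factor $\log\log k$ on general graphs. Its only source is Lemma~\ref{lem:sparse}, where naming $O(k)$ wires out of $k\plog$ costs $O(\log\log k)$ bits each. It also remains open whether our bounds can be achieved in polynomial space.

\begin{thebibliography}{99}\small
\bibitem{ayz} N. Alon, R. Yuster and U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{ax} J. Ax. Zeroes of polynomials over finite fields. \emph{Amer. J. Math.} 86, 1964.
\bibitem{bckn} H. L. Bodlaender, M. Cygan, S. Kratsch and J. Nederlof. Deterministic single exponential time algorithms for connectivity problems parameterized by treewidth. \emph{Inf. Comput.} 243, 2015.
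\bibitem{chen} Z.-Z. Chen, M. Fellows, B. Fu, H. Jiang, Y. Liu, L. Wang and B. Zhu. A linear kernel for co-path/cycle packing. \emph{AAIM}, 2010.
\bibitem{claude} Claude (Anthropic). A $2^{o(n)}$ time algorithm for 3-SAT. Hexagon preprint 2610.00577, 2026.
\bibitem{clp} E. Croot, V. F. Lev and P. P. Pach. Progression-free sets in $\mathbb Z_4^n$ are exponentially small. \emph{Ann. of Math.} 185, 2017.
\bibitem{feng} Q. Feng, J. Wang, S. Li and J. Chen. Randomized parameterized algorithms for $P_2$-packing and co-path packing problems. \emph{J. Comb. Optim.} 29, 2015.
\bibitem{hr} G. H. Hardy and S. Ramanujan. Asymptotic formulae in combinatory analysis. \emph{Proc. London Math. Soc.} 17, 1918.
\bibitem{kac} V. Kac. \emph{Vertex Algebras for Beginners}. 2nd edition, AMS, 1998.
\bibitem{kundu} M. Kundu, F. Panolan, S. Saurabh, J. Xue and M. Zehavi. After ETH: Foundations of subexponential parameterized algorithms. arXiv:2612.03668, 2026.
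\bibitem{lx} Y. Liu and M. Xiao. Solving Co-Path/Cycle Packing and Co-Path Packing faster than $3^k$. \emph{Inf. Comput.} 309:105406, 2026. arXiv:2406.10829, 2024.
\bibitem{maj} R. Majdoddin. Lowered crossover points of Anthropic's subexponential 3-SAT algorithm. arXiv:2610.41622, 2026.
\bibitem{openai} OpenAI. The Exponential Time Hypothesis is false. Preprint, github.com/openai/math, October 2026.
\bibitem{raz} A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math. Notes} 41, 1987.
\bibitem{smo} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. \emph{STOC}, 1987.
\bibitem{tsur22} D. Tsur. Faster deterministic algorithms for Co-path Packing and Co-path/cycle Packing. \emph{J. Comb. Optim.} 44, 2022.
\bibitem{tsur26} D. Tsur. Subexponential parameterized algorithms for graph modification problems. arXiv:2612.04656, 2026.
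\bibitem{valiant} L. G. Valiant. A scheme for fast parallel communication. \emph{SIAM J. Comput.} 11, 1982.
\bibitem{ww} M. Wu and M. Wang. Counting Feedback Vertex Sets of all sizes in subexponential time, conditionally. arXiv:2611.02548, 2026.
\bibitem{xiao16} M. Xiao. A parameterized algorithm for bounded-degree vertex deletion. arXiv:1601.00163, 2016.
\bibitem{xiao17} M. Xiao. On a generalization of Nemhauser and Trotter's local optimization theorem. \emph{J. Comput. Syst. Sci.} 84, 2017.
\end{thebibliography}

\appendix
\section{Proofs}

We prove Theorem~\ref{thm:net}. The plan is a recursion in which each level squares the number of nodes that can be handled and lowers the cost per wire by a constant factor. This is the plan of~\cite{claude} as described in~\cite{maj}, and our details may also coincide with those of~\cite{openai,claude}. The tensor used below is the four-point function of a free boson (see~\cite{kac}), and we split it by degree in the manner of~\cite{clp}. No knowledge of these sources is needed. Notation in this appendix is local.

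\subsection{Splitting Two Crossing Bonds}

For a tensor $T(a,b,c,d)$, let $\rk_{ab}T$ be its rank as a matrix with rows $(a,b)$ and columns $(c,d)$. Let $\rk_{ac}T$ be its rank with rows $(a,c)$ and columns $(b,d)$. Let $p(E)$ be the number of partitions of the integer $E$. We use the Hardy--Ramanujan estimate~\cite{hr} in the form
\begin{equation}\label{eq:hr}
\log p(E)=\gamma\sqrt E+O(\log(E+2)),\qquad\gamma=\pi\sqrt{2/3}\,\log e.
\end{equation}

\begin{lemma}\label{lem:cross}
Let $q_1,q_2$ be positive integers, $t_i=\log q_i$ and $t=t_1+t_2+2$. Consider the tensor $[a=d][b=c]$, where $a,d$ take $q_1$ values and $b,c$ take $q_2$ values. In $2^{O(t)}$ time it can be written as a sum of $O(t^2)$ nonzero rational tensors such that, for each of them, $\alpha=\log\rk_{ab}$ and $\beta=\log\rk_{ac}$ satisfy
\[
\sqrt{\alpha^2+\beta^2}\le\sqrt{2(t_1^2+t_2^2)}+O(\log t).
\]
\end{lemma}

\begin{proof}
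In a sequence of variables $U=(U_1,U_2,\dots)$, give $U_i$ the \emph{level} $i$, and let levels add under multiplication. The monomials of level $E$ are then the products $U^\kappa$ indexed by the $p(E)$ partitions $\kappa$ of size $|\kappa|=E$. For two such sequences put
\[
Q_z(U,V)=\sum_{i,j\ge1}(-1)^{i-1}w_{ij}\,z^{-i-j}\,U_iV_j,\qquad w_{ij}=\frac{(i+j-1)!}{(i-1)!\,(j-1)!}.
\]
The coefficient of $U_iV_j$ is that of $\xi^{i-1}\eta^{j-1}$ in $(z+\xi-\eta)^{-2}$. Hence $Q_z(U,V)=Q_{-z}(V,U)$. Substituting $\xi+1$ for $\xi$, or $\eta+1$ for $\eta$, gives the following identities of power series in $1/z$:
\begin{equation}\label{eq:shift}
Q_{z+1}(U,V)=Q_z(U^+,V),\quad Q_{z-1}(U,V)=Q_z(U,V^+),\quad\text{where }U^+_n=\sum_{i\le n}\binom{n-1}{i-1}U_i.
\end{equation}

\emph{An invertible matrix.}
Let $G_E$ be the $p(E)\times p(E)$ matrix of coefficients of $U^\kappa V^{\kappa'}$ in $\exp Q_1(U,V)$, for $|\kappa|=|\kappa'|=E$. Only the variables of level at most $E$ matter here. Vandermonde's identity gives $w_{ij}=\sum_n n\binom in\binom jn$. So after the substitution $U_i\mapsto(-1)^{i-1}U_i$, we have
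\[
Q_1=\sum_{n=1}^E n\,L_n(U)L_n(V),\qquad L_n(U)=\sum_{i=n}^E\binom inU_i.
\]
Therefore $\exp Q_1$ is a combination, with positive coefficients, of the products $\mu(U)\mu(V)$ over all monomials $\mu$ in $L_1,\dots,L_E$. The linear forms $L_n$ are independent, so these monomials form a basis of the polynomials in $U_1,\dots,U_E$. Up to signs of rows, $G_E$ is thus the Gram matrix of linearly independent vectors, and it is invertible.

\emph{A Laurent polynomial.}
Let $E_i$ be the least positive integer with $p(E_i)\ge q_i$, and let $W=2E_1+2E_2$. By \eqref{eq:hr}, we have $\gamma\sqrt{E_i}\le t_i+O(\log t)$ and $W=O(t^2)$. Take four sequences of variables $A,B,C,D$, and define
\begin{multline*}
\Psi=\exp\bigl(Q_{-y}(A,B)+Q_{-y}(C,D)+Q_{-x}(A,C)+Q_{-x}(B,D)\\
+Q_{-x-y}(A,D)+Q_{y-x}(B,C)\bigr).
\end{multline*}
Let $T(a,b,c,d)$ be the coefficient of $A^aB^bC^cD^d$ in $\Psi$, for partitions with $|a|=|d|=E_1$ and $|b|=|c|=E_2$. Each entry of $T$ is a rational combination of products
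\[
x^{-n_1}y^{-n_2}(x+y)^{-n_3}(y-x)^{-n_4}
\]
with $n_i\ge0$, $\sum n_i=W$, $n_3\le2E_1$ and $n_4\le2E_2$. Consequently there are rational tensors $T_j$ with
\begin{equation}\label{eq:laurent}
(x+y)^{2E_1}(y-x)^{2E_2}\,T=\sum_{j=-W}^{W}T_j\,(y/x)^j.
\end{equation}

Evaluate this Laurent polynomial at $x=1$, $y=-1$. Only the products with $n_3=2E_1$ survive. In these, all variables of $A$ and $D$ come from $Q_{-x-y}(A,D)$. Then all variables of $B$ and $C$ come from $Q_{y-x}(B,C)$. Hence
\begin{equation}\label{eq:target}
\sum_j(-1)^jT_j(a,b,c,d)=G_{E_1}(a,d)\,G_{E_2}(b,c).
\end{equation}

\emph{The ranks.}
Set $y=1$ and expand in powers of $1/x$. By \eqref{eq:shift} and bilinearity, the four summands in the exponent that involve $x$ add up to $Q_{-x}(U,V)$, where $U=A+B^+$ and $V=C+D^+$. So there are rational constants $g_{\kappa\kappa'}$ with
\[
\Psi=\sum_{\kappa,\kappa'}g_{\kappa\kappa'}\,x^{-|\kappa|-|\kappa'|}\,
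\bigl(U^\kappa\exp Q_{-1}(A,B)\bigr)\bigl(V^{\kappa'}\exp Q_{-1}(C,D)\bigr).
\]
The first bracket involves only $A,B$, the second involves only $C,D$, and neither involves $x$. The multiplier in \eqref{eq:laurent} is a polynomial of degree $W$ in $x$. So $T_j$ is a combination of the products of brackets with $|\kappa|+|\kappa'|\le W+j$. In each of these, $|\kappa|$ or $|\kappa'|$ is at most $(W+j)/2$. Grouping the products by that partition gives
\[
\rk_{ab}T_j\le2\sum_{i\le(W+j)/2}p(i).
\]
Exchanging $B$ with $C$ and $x$ with $y$ fixes both $\Psi$ and the multiplier. So the same bound with $-j$ in place of $j$ holds for $\rk_{ac}T_j$. By \eqref{eq:hr}, the logarithms of the two ranks are at most
\[
\gamma\sqrt{(W+j)/2}+O(\log t)\qquad\text{and}\qquad\gamma\sqrt{(W-j)/2}+O(\log t).
\]
The Euclidean norm of this pair is at most $\gamma\sqrt W+O(\log t)\le\sqrt{2(t_1^2+t_2^2)}+O(\log t)$.

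Finally, multiply each $(-1)^jT_j$ by $G_{E_1}^{-1}$ in the index $d$ and by $G_{E_2}^{-1}$ in the index $c$. Restrict $a,d$ to the same $q_1$ partitions and $b,c$ to the same $q_2$ partitions, and drop the zero tensors. Neither rank increases, and by \eqref{eq:target} the sum becomes $[a=d][b=c]$.

Only $2^{O(t)}$ monomials of $\Psi$, those within the prescribed levels, are needed. We obtain the $T_j$ by evaluating \eqref{eq:laurent} at $2W+1$ rational points and interpolating. This and the matrix inversions take $2^{O(t)}$ bit operations.
\end{proof}

\subsection{The Recursion}

A network is \emph{complete} if every two nodes are joined by exactly one bond. Any network can be made complete by merging parallel bonds and adding bonds of dimension $1$. For a complete network with $N$ nodes, let $t_e=\log q_e$, and define its \emph{load} as
\[
\Lambda=N\|t\|,\qquad\|t\|=\Bigl(\sum_et_e^2\Bigr)^{1/2}.
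\]
We store each table as integers over one common denominator. The \emph{height} of a network is the largest bit length of a stored integer.

\begin{lemma}\label{lem:level}
Consider a complete network with $r^2\ge4$ nodes, load $\Lambda$ and height $h$, and let $\delta=r^4\log(\Lambda+2)$. Its value is the sum of the values of $2^{O(\delta)}$ complete networks with $r$ nodes, each of load at most
\[
\sqrt{\frac{1+1/r}2}\,\bigl(\Lambda+O(\delta)\bigr).
\]
They have height at most $rh+\Gamma$ and can be computed in $\Gamma h^{O(1)}$ time, where $\Gamma=2^{O(\Lambda/\sqrt r+\delta)}$.
\end{lemma}

\begin{proof}
Place the nodes on an $r\times r$ grid. A bond whose ends share neither a row nor a column is a diagonal of exactly one rectangle. Name the corners of each rectangle so that its rows are $\{a,b\}$ and $\{c,d\}$, and its columns are $\{a,c\}$ and $\{b,d\}$. Its two diagonals act as the tensor $[a=d][b=c]$ on the four bond ends. Apply Lemma~\ref{lem:cross} to every rectangle and expand. There are at most $r^4$ rectangles, so we get $2^{O(\delta)}$ networks.

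Fix one of them. Let $\alpha_R,\beta_R$ be the logarithms of the two ranks of the tensor chosen at rectangle $R$, and put
\[
\sigma_1=\sum_R\alpha_R^2+\sum_{e\text{ inside a column}}t_e^2,\qquad
\sigma_2=\sum_R\beta_R^2+\sum_{e\text{ inside a row}}t_e^2.
\]
Lemma~\ref{lem:cross} and the triangle inequality give $\sqrt{\sigma_1+\sigma_2}\le\sqrt2\,\|t\|+O(\delta/r^2)$. By the symmetry between rows and columns, we may assume that $\sqrt{\sigma_1}\le\|t\|+O(\delta/r^2)$.

By Gaussian elimination, factor the tensor at each rectangle $R$ into one node for $(a,b)$ and one node for $(c,d)$, joined by a bond of dimension $2^{\alpha_R}$. Contract each row of the grid together with the factors attached to it. Two rows are now joined by $\binom r2$ new bonds and $r$ bonds inside columns. Merge these $r(r+1)/2$ bonds into one. By the Cauchy--Schwarz inequality, the new vector $t'$ satisfies $\|t'\|^2\le\sigma_1\,r(r+1)/2$. This gives the stated bound on the load $r\|t'\|$.

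At most $r^3$ original bonds touch a given row, so their values $t_e$ add up to at most $r^{3/2}\|t\|=\Lambda/\sqrt r$. The same bound holds for the new bonds at that row, because $\alpha_R$ is at most the sum of $t_e$ over the two diagonals of $R$. So each decomposition, factorization and contraction takes $2^{O(\Lambda/\sqrt r+\delta)}$ arithmetic operations. Each new entry is a sum of at most $\Gamma$ products. Each product has $r$ old entries and at most $r^3$ entries of factors, and the latter have $2^{O(\Lambda/\sqrt r+1)}$ bits. The bounds on height and time follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:net}]
We may assume that $m$ is large. Let $N_i=2^{2^i}$, and let $N=N_L$ be the largest of these numbers that is at most $m^{1/8}$. Then $N>m^{1/16}$, so $2^L=\Theta(\log m)$.

Distribute the nodes greedily among $N$ groups, each of total arity at most $2m/N+m^{3/4}\le3m/N$, and contract each group. Next we balance the wires by routing them in two hops, as in~\cite{valiant}. For each pair of groups, assign the wires between them as evenly as possible to the $N$ groups. A wire assigned to a third group is cut there, and the table of that group forces the two halves to agree. Any two groups are then joined by at most $2(3m/N^2+N)\le8m/N^2$ wires. In $O^*(2^{O(m/N)})$ time we have obtained a complete network with $N_L$ nodes and load at most $8m$.

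Apply Lemma~\ref{lem:level} recursively, with $r=N_{L-1},\dots,N_0$. Let $\Lambda_i$ be the largest load that occurs with $N_i$ nodes. While the loads are at most $8m$, we have $\delta=O(m^{1/4}\log m)$, and so
\[
\Lambda_{i-1}\le\sqrt{\frac{1+1/N_{i-1}}2}\,\bigl(\Lambda_i+O(m^{1/4}\log m)\bigr).
\]
The square root is at most $\sqrt3/2$, so the loads do stay at most $8m$. Since $\prod_{i\ge0}(1+1/N_i)=2$, unrolling the recurrence gives
\[
\Lambda_i\le\sqrt2\cdot2^{(i-L)/2}\cdot8m+O(m^{1/4}\log m)=O\bigl(2^{i/2}m/\sqrt{\log m}\bigr).
\]
The ratio $2^{i/2}/\sqrt{N_{i-1}}$ is bounded, so $\Gamma=2^{O(m/\sqrt{\log m})}$ at every level. The recursion creates $2^{O(Lm^{1/4}\log m)}$ networks in total. Their heights are $O^*(2^{O(m/\sqrt{\log m})})$, because the product of all values of $r$ is less than $N$.

Each final network has two nodes and one bond, of dimension at most $2^{\Lambda_0}=2^{O(m/\sqrt{\log m})}$. We evaluate these networks directly and add their values exactly.
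\end{proof}

\end{document}
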